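\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\title{A direct proof of the dual ribbon graph decomposition of moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\into}{\hookrightarrow}
\newcommand{\op}{\operatorname}
\newcommand{\mc}{\mathcal}
\newcommand{\til}{\widetilde}
\newcommand{\opmod}{\overline{\mc N}}
\newcommand{\teich}{\overline{\mc T}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{subsection}

\begin{document}
\maketitle

\section{Introduction}

Ribbon graphs label the cells of a decomposition of $\mc M_{g,n}
\times \R_{>0}^n$, due to Harer, Mumford and Thurston \cite{har} and
to Penner \cite{pen}. Costello \cite{cos_operad,cos_dual} found a dual
picture. He considers the moduli space $\opmod_{g,h,r,s}$ of Riemann
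surfaces which may have nodes on their boundary, and the locus
$D_{g,h,r,s}$ of surfaces assembled from discs. This locus is an
orbi-cell complex with cells labelled by ribbon graphs, and his
theorem says that $D_{g,h,r,s} \into \opmod_{g,h,r,s}$ is a weak
homotopy equivalence.

This note proves the theorem by writing down one homotopy, which
carries all of $\opmod_{g,h,r,s}$ into $D_{g,h,r,s}$.

Here is the construction. Remove the nodes and marked points of a
surface, and give what remains its hyperbolic metric. Consider a
geodesic arc perpendicular to the boundary at both ends. Let
$2\lambda$ be its length, and let $\rho$ be the distance, in the
universal cover, from its midpoint to the nearest boundary line on
which it does not end. Give the arc the weight
$$
\sinh \lambda \, (\sinh \rho - \sinh \lambda),
$$
truncated to lie in $[0,1]$. Two short arguments in the hyperbolic
plane show that the arcs of positive weight are disjoint, and that the
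arcs of weight $1$ cut the surface into discs. Now stretch the surface
across each arc according to its weight, so that the arcs of weight
$1$ end up as nodes.

Costello's proof, which Braun \cite{bra} adapted to Klein surfaces,
moves the boundary of a smooth surface inwards until the first nodes
appear. This reaches the boundary of moduli space, for surfaces without
boundary marked points. Those points are then restored one at a time
using forgetful fibrations, and the annulus is treated separately. To
get from the boundary to $D_{g,h,r,s}$, he resolves the boundary by a
simplicial space and argues by induction on dimension. Giansiracusa
\cite{gia} and Egas Santander \cite{ega} prove combinatorial forms of
the theorem by another route, which starts from the contractibility of
the arc complex \cite{har,hat}.

The proof given here has no induction and no special cases. It uses no
cell decomposition, and neither the contractibility of the arc complex
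nor that of Teichm\"uller space. Its inputs are uniformisation, the
collar theorem, and the standard description of the topology of moduli
space. It also gives a little more, namely an explicit homotopy inverse
which commutes with gluing surfaces at boundary marked points. On the
other hand, we do not claim that the homotopy fixes $D_{g,h,r,s}$
pointwise, only that it maps this locus to itself.

\subsection{Acknowledgements}
Several ideas are borrowed. Using hyperbolic distance from the boundary
to decide where nodes should form is Costello's idea. The arcs of
positive weight are among those dual to the spine of Bowditch and
Epstein \cite{bow_eps}; see \cite{mon_tri} for surfaces with geodesic
boundary. The condition $\rho > \lambda$ is the empty disc condition of
Gabriel and Sokal \cite{gab_sok}. Lemmas \ref{lemma disjoint} and
\ref{lemma fill} are modelled on two facts about their graph of a
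finite planar set: its edges do not cross, and it contains a minimal
spanning tree (compare \cite{tou}). The stretching is a smooth version
of grafting.

\section{Moduli of surfaces with nodal boundary}

\subsection{Surfaces and their hyperbolic metrics}
We use the definitions of \cite{cos_dual}. A Riemann surface with nodal
boundary is a connected space $\Sigma$ made from finitely many compact
connected Riemann surfaces with non-empty boundary, its irreducible
components, by identifying finitely many disjoint pairs of boundary
points. The identified points are the nodes. The surface may carry
labelled boundary and internal marked points, all distinct and away
from the nodes.

Let $X$ be the complement in $\Sigma$ of the nodes and marked points.
We call $\Sigma$ stable if each component of the double of $X$ has
negative Euler characteristic. The double then has a unique complete
conformal hyperbolic metric, which has finite area. Let $m$ be its
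restriction to $X$. The boundary $\partial X$ is geodesic. Each
internal marked point gives a cusp of $X$. Each boundary marked point,
and each branch of a node, gives a spike, that is, half of a cusp.

We need the collar theorem \cite[Theorem 4.4.6]{bus}. On a complete
oriented hyperbolic surface of finite area, a family of disjoint simple
closed geodesics is finite. Its members have disjoint embedded collars,
the collar of a geodesic of length $L$ extending a distance
$\op{arcsinh}(1/\sinh(L/2))$ on each side. They also avoid the cusp
neighbourhoods bounded by horocycles of length $2$. In particular, no
simple closed geodesic meets a loop around a cusp of length less than
$2 \op{arcsinh} 1 = 1.76\ldots$.

\subsection{The moduli spaces and their topology}
\label{subsection moduli}
For $g,r,s \ge 0$ and $h > 0$, write $\opmod_{g,h,r,s}$ for the moduli
orbispace of stable surfaces with $r$ boundary and $s$ internal marked
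points, whose smoothing has genus $g$ and $h$ boundary circles. Write
$D_{g,h,r,s}$ for the locus where each irreducible component is a disc
containing at most one internal marked point. We will prove the
following.

\begin{theorem}[Costello]
\label{main theorem}
The inclusion $D_{g,h,r,s} \into \opmod_{g,h,r,s}$ is a homotopy
equivalence of orbispaces, and in particular a weak homotopy
equivalence.
\end{theorem}

To keep track of automorphisms we use Teichm\"uller markings. Fix a
compact oriented smooth surface $S$ with marked points, of type
$(g,h,r,s)$. A \emph{marking} of $\Sigma$ is a map $S \to \Sigma$,
respecting orientations and marked points, which collapses one arc to
each node and is a diffeomorphism elsewhere. The arcs are disjoint and
embedded, with ends on $\partial S$. A marking identifies $X$ with an
open subset of $S$. Let $\teich(S)$ be the space of stable surfaces
with an isotopy class of marking. It is acted on by the group
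$\Gamma(S)$ of isotopy classes of orientation preserving
diffeomorphisms of $S$ which fix the marked points.

The following standard facts describe the topology of these spaces.
References are given in the appendix.
\begin{enumerate}
\item[(A)]
$\teich(S)$ is a manifold with corners, and $\opmod_{g,h,r,s}$ is the
disjoint union of the orbispaces $\teich(S)/\Gamma(S)$, over the
finitely many diffeomorphism types of $S$.
\item[(B)]
If $\Sigma_n \to \Sigma$ in $\teich(S)$, then the markings can be
chosen in their isotopy classes so that $X \subset X_n$ for large $n$,
and $m_n \to m$ smoothly on compact subsets of $X$.
\item[(C)]
Conversely, let $m'_n$ and $m'$ be any conformal metrics on $X_n$ and
$X$. Suppose that each compact subset of $X$ lies in $X_n$ for large
$n$, and that $m'_n \to m'$ uniformly on it. Then $\Sigma_n \to \Sigma$
in $\teich(S)$.
\end{enumerate}

\section{Proof of the theorem}

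Let $\Sigma$ be a stable surface, singular or not. The universal cover
of a component of $X$ is a closed convex subset $\Omega$ of the
hyperbolic plane $\Hyp$. It is bounded by a locally finite family of
disjoint complete geodesics, which we call \emph{walls}. Two walls may
be asymptotic.

The set $\Omega$ contains no half-plane. Indeed, $\Hyp$ is the
universal cover of the double of our component. As the double has
finite area, the lifts of any one of its points meet every half-plane,
and we may take that point outside $X$. In particular there are at
least three walls.

A \emph{chord} is the common perpendicular $a$ of two walls $u,v$ with
$d(u,v) > 0$. We use the same word for the geodesic arc in $X$ to which
it projects. Let $p$ be the midpoint of $a$, and put
$$
\lambda(a) = \tfrac12 d(u,v), \qquad
\rho(a) = \min_{w \ne u,v} d(p,w),
$$
where $w$ runs over the remaining walls. The \emph{weight} $\omega(a)$
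is the point of $[0,1]$ nearest to $\sinh\lambda(a) \, (\sinh\rho(a) -
\sinh\lambda(a))$.

\begin{lemma}
\label{lemma disjoint}
The chords of positive weight are embedded in $X$ and pairwise
disjoint. The distance to $\partial X$ from a point of such a chord is
the distance along the chord to its nearer end.
\end{lemma}
\begin{proof}
Let $a \subset \Omega$ have positive weight, so that $\rho(a) >
\lambda(a)$. Then the closed disc $B$ with diameter $a$ meets
$\partial\Omega$ only at the two ends of $a$. For $z \in a$, the disc
about $z$ which just reaches the nearer end of $a$ lies in $B$. So
every point of $\partial\Omega$ nearest to $z$ is an end of $a$. This
proves the second statement.

A chord is determined by either of its ends, so $z$ lies on no other
chord of positive weight. Finally, a deck transformation which
preserves $a$ fixes its midpoint, and is therefore trivial.
\end{proof}

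The double of a chord of positive weight is thus a simple closed
geodesic of length $4\lambda(a)$. These geodesics are disjoint, so
there are finitely many of them.

\begin{lemma}
\label{lemma fill}
The chords of weight $1$ cut each irreducible component of $\Sigma$
into discs with at most one internal marked point.
\end{lemma}
\begin{proof}
We first check that, for $u,v,p$ and $\lambda = \lambda(a)$ as above
and any third wall $w$,
\begin{equation}
\label{eqn identity}
2 \sinh\lambda \, \sinh d(p,w) = \cosh d(u,w) + \cosh d(v,w).
\end{equation}
Use the hyperboloid model, with form $-x_0^2 + x_1^2 + x_2^2$. The
inward unit normals of the walls satisfy $\langle p, n_w \rangle =
\sinh d(p,w)$, and $\langle n_u, n_w \rangle = -\cosh d(u,w)$ for any
two walls. Choose coordinates in which $p = (1,0,0)$ and $n_u, n_v$ are
$(-\sinh\lambda, \pm\cosh\lambda, 0)$. Then $n_u + n_v = -2
(\sinh\lambda)\, p$, and pairing with $n_w$ gives \eqref{eqn identity}.

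Now suppose that some piece is not a disc with at most one internal
marked point. Let $\gamma$ be a simple closed curve running just inside
one of the boundary circles of this piece. A disc bounded by $\gamma$
would miss all chords of weight $1$, since these avoid $\gamma$ and
reach $\partial X$, so it would lie in the piece. Hence $\gamma$ bounds
neither a disc nor a once-punctured disc in $X$, and its holonomy is
hyperbolic.

A lift $\til\gamma \subset \Omega$ therefore stays within a bounded
distance of a geodesic, and divides $\Hyp$ into two sides, each
containing a half-plane. Neither side lies in $\Omega$, so there are
walls on both sides. Let $W_+$ and $W_-$ be the unions of the walls on
the two sides. The function $d(z,W_+) + d(z,W_-)$ on $\til\gamma$ is
continuous, positive and periodic, so it attains a positive minimum.
This minimum is $d(W_+,W_-)$, because every path from $W_+$ to $W_-$
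crosses $\til\gamma$. So there are walls $u \subset W_+$ and $v \subset
W_-$ with $d(u,v) = d(W_+,W_-) > 0$. Let $a$ be the chord joining them.

Any third wall $w$ is on the opposite side from one of $u,v$, and so is
at distance at least $2\lambda$ from it. By \eqref{eqn identity},
$$
2 \sinh\lambda \, \sinh d(p,w) \ \ge\ \cosh 2\lambda + 1
\ =\ 2\sinh^2\lambda + 2.
$$
Thus $a$ has weight $1$. But $a$ crosses $\til\gamma$, a contradiction.
\end{proof}

Next we define the homotopy. Let $a$ be a chord of positive weight,
with $\lambda = \lambda(a)$. Let $x$ be the signed distance from $a$,
and $y$ the position along $a$ of the nearest point, so that
$$
m = dx^2 + \cosh^2 x \, dy^2 \qquad \text{on the strip} \qquad
|x| \le e^{-2\lambda}, \quad 0 \le y \le 2\lambda .
$$
The sides $y = 0$ and $y = 2\lambda$ lie on $\partial X$. Since
$\op{arcsinh}(1/\sinh 2\lambda) = \log\coth\lambda > 2e^{-2\lambda}$,
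the collar theorem shows that these strips are embedded and disjoint.

Fix a smooth even function $\chi : \R \to [0,1]$, supported in $(-1,1)$
and equal to $1$ near $0$. For $\tau \in [0,1]$ put
$$
q_a(\tau) = \frac{\tau \, \chi(e^{2\lambda} x)}{x^2 + 1 - \tau} \, dx^2
$$
on the strip, and extend by zero. For $t \in [0,1]$ define
\begin{equation}
\label{eqn homotopy}
m(t) = m + \sum_{\omega(a) > 0} q_a \big( t \, \omega(a) \big).
\end{equation}
Call a chord \emph{pinched} if $t\,\omega(a) = 1$. Then $m(t)$ is a
smooth metric on the complement $X(t)$ of the pinched chords, and it
extends smoothly to the double.

Let $\Sigma(t)$ be the result of collapsing each pinched chord of
$\Sigma$ to a point, with the conformal structure given by $m(t)$. Each
new point is a node. Indeed, near a pinched chord $m(t)$ is conformal
to $d\xi^2 + dy^2$, where
$$
d\xi = \frac{\sqrt{1 + x^{-2}}}{\cosh x} \, dx,
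$$
and $|\xi| \to \infty$ as $x \to 0$. So each side of the chord is
conformally a half-infinite strip, that is, a half-disc punctured at
its centre. Nothing has changed near the old nodes and marked points.
The surface $\Sigma(t)$ is stable, since cutting the double of $X$
along disjoint simple closed geodesics leaves pieces of negative Euler
characteristic.

A marking of $\Sigma$, followed by the collapse, is a marking of
$\Sigma(t)$. An isomorphism $\Sigma \to \Sigma'$ is a hyperbolic
isometry, so it induces an isomorphism $\Sigma(t) \to \Sigma'(t)$. We
therefore have a $\Gamma(S)$-equivariant map
$$
\Phi : \teich(S) \times [0,1] \to \teich(S), \qquad
\Phi(\Sigma,t) = \Sigma(t).
$$

\begin{proposition}
\label{prop continuous}
$\Phi$ is continuous.
\end{proposition}

Let $(\Sigma_n,t_n) \to (\Sigma,t)$, with markings chosen as in (B). We
first compare the chords of $X_n$ with those of $X$.

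\begin{lemma}
\label{lemma chords}
Each chord $a$ of $X$ is the smooth limit of chords $a_n$ of $X_n$,
with $\omega(a_n) \to \omega(a)$. For each compact $K \subset X$ there
is a finite set $F$ of chords of $X$ such that, for large $n$, every
chord of $X_n$ of positive weight which meets $K$ is $a_n$ for some $a
\in F$.
\end{lemma}
\begin{proof}
Since $m$ is complete and $m_n \to m$ on compact sets, the following
holds.
\begin{itemize}
\item[($*$)]
For large $n$, paths in $X_n$ of bounded $m_n$-length which start in a
fixed compact subset of $X$ stay in a fixed compact subset of $X$, and
have bounded $m$-length.
\end{itemize}
Work with one component of $X$, and lift its inclusion into $X_n$ to a
map $f_n : \Omega \to \Omega_n$ of universal covers. After moving each
$\Omega_n$ by an isometry of $\Hyp$, the maps $f_n$ converge to the
identity, smoothly on compact sets. Each wall $u$ of $\Omega$ is
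carried into a wall $u_n$ of $\Omega_n$, and $u_n \to u$. Now fix a
bounded subset of $\Hyp$ and a point $o \in \Omega$, and apply ($*$) to
the projections of geodesic segments in $\Omega_n$ starting at
$f_n(o)$. This shows that for large $n$ the walls of $\Omega_n$ which
meet the bounded set are all of the form $u_n$, with $u$ in a fixed
finite list.

If $a$ joins $u$ and $v$, let $a_n$ be the chord joining $u_n$ and
$v_n$, which exists for large $n$. Then $a_n \to a$ and $\lambda(a_n)
\to \lambda(a)$. Only a fixed finite list of walls competes in the
minimum defining $\rho(a_n)$, so $\rho(a_n) \to \rho(a)$. This proves
the first statement.

For the second, we begin by bounding lengths. Let $E \subset X$ be the
union of the cusp neighbourhoods of the internal marked points bounded
by horocycles of length $1$. The rest of $X$ lies in the union of a
compact set and finitely many spikes, so it is within some distance $R$
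of $\partial X$. Let $b$ be a chord of $X_n$ of positive weight which
meets $K$. We claim that $\lambda(b) < R+1$ when $n$ is large.

By lemma \ref{lemma disjoint}, one end of $b$ is a bounded distance
along $b$ from $K$. If $\lambda(b) \ge R+1$, let $z$ be the point of
$b$ at distance $R+1$ from this end. By ($*$) it lies in a fixed
compact subset of $X$. By lemma \ref{lemma disjoint} its $m_n$-distance
from $\partial X_n$ is $R+1$, so $z \in E$ for large $n$. The horocycle
through $z$ then has $m$-length at most $1$, and hence $m_n$-length
less than $3/2$. As the double of $b$ is a simple closed geodesic, this
contradicts the collar theorem.

It follows that $b$ has a lift in a fixed bounded subset of $\Hyp$.
This lift joins $u_n$ and $v_n$, for one of finitely many pairs of
distinct walls $u,v$. If a pair occurs for infinitely many $n$, then a
subsequence of these lifts converges to a common perpendicular of $u$
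and $v$. Let $F$ consist of the chords which arise in this way.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop continuous}]
Let $K \subset X(t)$ be compact. Each strip lies within distance $1$ of
its chord. So by ($*$) and lemma \ref{lemma chords}, there is a finite
set $F$ of chords of $X$ such that, for large $n$, each strip of $X_n$
which meets $K$ belongs to some $a_n$ with $a \in F$. Enlarge $F$ to
contain all chords of $X$ of positive weight. For large $n$, distinct
$a \in F$ give distinct $a_n$. We compare the terms of \eqref{eqn
homotopy} one at a time.

Fix $a \in F$. The numbers $\tau_n = t_n\,\omega(a_n)$ converge to
$\tau = t\,\omega(a)$. If $\omega(a) = 0$, then the term belonging to
$a_n$, when present, has $m_n$-norm at most $\tau_n/(1-\tau_n)$, which
tends to $0$. If $\omega(a) > 0$, then the coordinate $x$ of $a_n$
converges smoothly to that of $a$, on a neighbourhood of the strip of
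$a$. The denominator $x^2 + 1 - \tau$ is bounded away from zero on $K$,
because $K$ misses $a$ when $\tau = 1$. So $q_{a_n}(\tau_n)$ is defined
on $K$ for large $n$, and converges uniformly there to $q_a(\tau)$.

Thus $K \subset X_n(t_n)$ for large $n$, and $m_n(t_n) \to m(t)$
uniformly on $K$. By (C), $\Sigma_n(t_n) \to \Sigma(t)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main theorem}]
Let $\til D \subset \teich(S)$ be the inverse image of $D_{g,h,r,s}$.
We have $\Sigma(0) = \Sigma$, and $\Sigma(1) \in \til D$ by lemma
\ref{lemma fill}. If $\Sigma \in \til D$ then $\Sigma(t) \in \til D$
for all $t$, since disjoint arcs cut a disc with at most one internal
marked point into discs of the same kind. So $\Phi$ and its restriction
to $\til D$ show that $\Phi(-,1)$ is a $\Gamma(S)$-equivariant homotopy
inverse to $\til D \into \teich(S)$. Now pass to the quotient
orbispaces and use (A).
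\end{proof}

Formula \eqref{eqn homotopy} is applied to each component of $X$
separately, and does not distinguish a boundary marked point from a
branch of a node. Hence, for each $t$, the map $\Sigma \mapsto
\Sigma(t)$ commutes with gluing boundary marked points together, as
claimed in the introduction.

\section{Appendix: orbispaces and markings}

Orbispaces are understood as in \cite{cos_dual,noo}. If a discrete
group $\Gamma$ acts on a space $Y$, the weak homotopy type of the
orbispace $Y/\Gamma$ is that of $E\Gamma \times_\Gamma Y$. Equivariant
maps and homotopies descend to both. So an equivariant homotopy
equivalence induces a homotopy equivalence of orbispaces, which is a
weak homotopy equivalence in the sense of \cite{cos_dual}.

The facts (A)--(C) of section \ref{subsection moduli} are most often
stated for closed curves. We recall how they apply to surfaces with
boundary.

Let $\Sigma$ have $k$ nodes. The universal deformation of its double
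has a real structure. With a suitable choice of signs, the real points
at which the $k$ smoothing parameters are non-negative form a
neighbourhood $U$ of the origin in $\R_{\ge 0}^k \times \R^l$. The
quotients $U/\op{Aut}(\Sigma)$ are the charts of $\opmod_{g,h,r,s}$
\cite[Sections 3 and 4]{liu}. Topologically, the family over $U$ is $S
\times U$, with the $i$th of $k$ disjoint arcs collapsed over the $i$th
face. So an isotopy class of marking of $\Sigma$ extends uniquely over
$U$. As there is no Dehn twist along an arc, $\Gamma(S)$ acts simply
transitively on these classes. An automorphism of $\Sigma$ which
preserves one of them is an isometry of $X$ isotopic to the identity,
and so is trivial. Thus $\teich(S)$ has the sets $U$ as charts, and is
a principal $\Gamma(S)$-bundle over the part of $\opmod_{g,h,r,s}$ of
type $S$. This is (A).

For (B), use the markings given by this description of the family,
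chosen to be smooth away from the arcs. In a family of stable curves,
the hyperbolic metrics of the fibres vary continuously away from the
nodes and marked points \cite{ber,wol}. Convergence of derivatives
follows from interior estimates for the curvature equation $\Delta
\varphi = e^{2\varphi}$.

For (C), doubling identifies $\teich(S)$ with a subspace of the
augmented Teichm\"uller space of the double of $S$. This is the
Fenchel--Nielsen description of the topology in \cite[Section 4]{liu};
see also \cite{hub_koc} for the comparison with the charts from
deformation theory. A sequence in the augmented Teichm\"uller space
converges if the comparison maps given by the markings have dilatation
tending to $1$ on each compact set avoiding the nodes and marked points
of the limit \cite{abi}, \cite[Theorem 6.1]{mon_conv}. The hypothesis
of (C) gives this condition on the doubles.

\begin{thebibliography}{99}

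\bibitem{abi}
W.~Abikoff, \emph{Degenerating families of Riemann surfaces}, Ann. of
Math. \textbf{105} (1977), 29--44.

\bibitem{ber}
L.~Bers, \emph{Spaces of degenerating Riemann surfaces}, in
Discontinuous groups and Riemann surfaces, Ann. of Math. Studies
\textbf{79} (1974), 43--55.

\bibitem{bow_eps}
B.~Bowditch and D.~Epstein, \emph{Natural triangulations associated to
a surface}, Topology \textbf{27} (1988), 91--117.

\bibitem{bra}
C.~Braun, \emph{Operads and moduli spaces}, PhD thesis, University of
Leicester (2012), arXiv:1209.1088.

\bibitem{bus}
P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces},
Progress in Mathematics \textbf{106}, Birkh\"auser (1992).

\bibitem{cos_operad}
K.~Costello, \emph{The $A_\infty$ operad and the moduli space of
curves}, arXiv:math/0402015.

\bibitem{cos_dual}
K.~Costello, \emph{A dual point of view on the ribbon graph
decomposition of moduli space}, arXiv:math/0601130. Published as
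\emph{A dual version of the ribbon graph decomposition of moduli
space}, Geom. Topol. \textbf{11} (2007), 1637--1652.

\bibitem{ega}
D.~Egas Santander, \emph{Comparing fat graph models of moduli space},
arXiv:1508.03433.

\bibitem{gab_sok}
K.~R. Gabriel and R.~R. Sokal, \emph{A new statistical approach to
geographic variation analysis}, Systematic Zoology \textbf{18} (1969),
259--278.

\bibitem{gia}
J.~Giansiracusa, \emph{Moduli spaces and modular operads}, Morfismos
\textbf{17}, no.~2, 101--125.

\bibitem{har}
J.~Harer, \emph{The virtual cohomological dimension of the mapping
class group of an orientable surface}, Invent. Math. \textbf{84}
(1986), 157--176.

\bibitem{hat}
A.~Hatcher, \emph{On triangulations of surfaces}, Topology Appl.
\textbf{40} (1991), 189--194.

\bibitem{hub_koc}
J.~Hubbard and S.~Koch, \emph{An analytic construction of the
Deligne--Mumford compactification of the moduli space of curves}, J.
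Differential Geom. \textbf{98} (2014), 261--313.

\bibitem{liu}
C.-C.~M. Liu, \emph{Moduli of $J$-holomorphic curves with Lagrangian
boundary conditions and open Gromov--Witten invariants for an
$S^1$-equivariant pair}, arXiv:math/0210257.

\bibitem{mon_conv}
G.~Mondello, \emph{A criterion of convergence in the augmented
Teichm\"uller space}, Bull. London Math. Soc. \textbf{41} (2009),
arXiv:0802.2011.

\bibitem{mon_tri}
G.~Mondello, \emph{Riemann surfaces with boundary and natural
triangulations of the Teichm\"uller space}, J. Eur. Math. Soc.
\textbf{13} (2011), 635--684.

\bibitem{noo}
B.~Noohi, \emph{Foundations of topological stacks I},
arXiv:math/0503247.

\bibitem{pen}
R.~Penner, \emph{The decorated Teichm\"uller space of punctured
surfaces}, Comm. Math. Phys. \textbf{113} (1987), 299--339.

\bibitem{tou}
G.~Toussaint, \emph{The relative neighbourhood graph of a finite planar
set}, Pattern Recognition \textbf{12} (1980), 261--268.

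\bibitem{wol}
S.~Wolpert, \emph{The hyperbolic metric and the geometry of the
universal curve}, J. Differential Geom. \textbf{31} (1990), 417--472.

\end{thebibliography}

\end{document}
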